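\documentclass{amsproc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Ric}{\ensuremath{\mathrm{Ric}}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Tel}{\operatorname{Tel}}

\begin{document}

\title[Finitely Many Homotopy Types]{Uniformly Locally Contractible Manifolds with Positive Bakry-\'Emery Tensor have Finitely Many Homotopy Types}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove finiteness theorems for complete $n$-manifolds with $\Ric_g+\mathcal{L}_Xg\geq\lambda g$, assuming nothing about the vector field $X$. For fixed $\lambda>0$, those with a common contractibility function, for instance a common lower bound on the injectivity radius, have only finitely many homotopy types, whether or not they are compact. The closed ones have bounded diameter and, when $n\geq5$, finitely many diffeomorphism types. The last statement holds for any sign of $\lambda$ if the diameter is bounded. Volume comparison is not available in this setting. The proofs use instead a self-map of the manifold built from Bamler's centers of the heat kernel.
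\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\geq2$, and let $X$ be a smooth vector field such that
\begin{equation}\label{Main}
\Ric_g+\mathcal{L}_Xg\geq\lambda g
\end{equation}
for a constant $\lambda$. Shrinking Ricci solitons are the case of equality with $\lambda>0$. When $X$ is a gradient, the left side is the Bakry-\'Emery tensor.

Following work of Lott \cite{Lott} and of Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG} on compact manifolds, Wylie \cite{Wylie} showed that $\pi_1(M)$ is finite whenever $\lambda>0$. His theorem needs no hypothesis on $X$, and we ask how much more of the topology can be controlled in that generality. Fang, Man and Zhang \cite{FMZ} proved that $M$ has finite topological type if $\lambda>0$, $X$ is a gradient, and either the Ricci curvature is bounded above, or both the Ricci curvature and the injectivity radius are bounded below. They conjectured that every shrinking soliton has finite topological type; see \cite{He} for recent work. Their theorem concerns one manifold at a time.

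When $X=0$ there are uniform results, in the tradition of Cheeger's finiteness theorem \cite{Cheeger}. Lower bounds on the Ricci curvature and the injectivity radius, with an upper bound on the diameter, allow only finitely many diffeomorphism types \cite{AC}. For topological conclusions the injectivity radius can be replaced by a weaker quantity \cite{Yam,Petersen,GPW,Ferry}. A \emph{contractibility function} is a continuous nondecreasing function $\rho:[0,r_0)\to[0,\infty)$ with $\rho(0)=0$ and $\rho(r)\geq r$. One says that $M$ is $\mathrm{LGC}(\rho)$ if every ball $B(p,r)$ with $0<r<r_0$ is contractible inside $B(p,\rho(r))$. A bound $\inj\geq\delta$ gives this with $\rho(r)=r$ and $r_0=\delta$.

Under a Ricci bound, these finiteness theorems start from volume comparison. Versions of volume comparison and of the resulting compactness theory are known for (\ref{Main}), but they assume some control of $X$ or of its potential \cite{WW,WZ,ZZ}. Volume comparison fails without such control. Hyperbolic space of any curvature satisfies (\ref{Main}) with $\lambda=1$, taking for $X$ a large multiple of $\nabla d^2(o,\cdot)$, and these spaces do not form a precompact family. We show that finiteness holds all the same.

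\begin{thm}\label{Homotopy}
Fix $n$, $\lambda>0$ and a contractibility function $\rho$. The complete $\mathrm{LGC}(\rho)$ manifolds of dimension $n$ that satisfy (\ref{Main}) for some vector field $X$ fall into finitely many homotopy types. Each of them has finitely generated homology.
\end{thm}

In particular, the order of the fundamental group and the sum of the Betti numbers are bounded in terms of $n$, $\lambda$ and $\rho$. For closed manifolds we obtain more, including a Myers theorem in which $X$ does not appear.

\begin{thm}\label{Closed}
Fix $n$, $\lambda\in\mathbb{R}$, $D>0$ and $\rho$. The closed $\mathrm{LGC}(\rho)$ manifolds of dimension $n$ and diameter at most $D$ that satisfy (\ref{Main}) for some $X$ form a precompact class in the Gromov-Hausdorff topology. This class contains finitely many homeomorphism types if $n\geq4$, and finitely many diffeomorphism types if $n\geq5$.

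If $\lambda>0$, the diameter is automatically bounded in terms of $n$, $\lambda$ and $\rho$. When $\inj\geq\delta$ the bound is
\begin{equation}\label{Myers}
\diam M\leq C(n)\max\left\{\frac{1}{\sqrt{\lambda}},\ \frac{1}{\lambda\delta}\right\}.
\end{equation}
\end{thm}

The order $1/(\lambda\delta)$ in (\ref{Myers}) is optimal (Example \ref{Sharp}). Local contractibility cannot be omitted from either theorem, as lens spaces show. By Perelman's examples \cite{Perelman}, the finiteness in Theorem \ref{Closed} also fails if it is replaced by a lower volume bound, even for $X=0$.

For a single manifold the injectivity radius may be allowed to decay.

\begin{thm}\label{Decay}
Let $M$ be complete and noncompact, satisfying (\ref{Main}) with $\lambda>0$. If, for some $o\in M$,
\[\liminf_{x\to\infty}\ d(o,x)\inj(x)>C(n)/\lambda,\]
then all homology and homotopy groups of $M$ are finitely generated.
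\end{thm}

This removes the Ricci curvature bound, and the gradient assumption, from the second theorem of Fang, Man and Zhang. However, for noncompact manifolds our conclusions concern only the homotopy type, and we do not settle their conjecture.

Wylie's proof rests on an estimate of Hamilton \cite{Ham}, which involves the Ricci curvature near the two ends of a geodesic. We use in its place an estimate of Bamler \cite{Bam}, in which only the dimension appears (Lemma \ref{Variance}). It shows that the diffusion with generator $\Delta-2X$, started at any point, is concentrated near a center. However large $X$ is, Wang's Harnack inequality \cite{Wang97,Wang} confines the centers of the points of a ball to a bounded number of small balls. The new step is to use local contractibility to turn the centers into a continuous map homotopic to the identity (Theorem \ref{SelfMap}). On a closed manifold this map is onto, which gives precompactness. When $\lambda>0$ it is a coarse contraction, and finitely many numbers read off from it determine the homotopy type.

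\section{Proof of Theorem \ref{Homotopy}}

Until the last step of this section $\lambda$ may have any sign. All balls are open. Put
\[H=\frac{(n-1)\pi^2}{2}+4,\qquad a(t)^2=H\int_0^te^{-2\lambda s}\,ds .\]
Note that $H\geq4n$.

Let $P_t$ be the minimal heat semigroup of $L=\Delta-2X$, and write $P_tu(x)=\int u\,d\nu_{x,t}$, with $\nu_{x,0}=\delta_x$. Condition (\ref{Main}) says exactly that $L$ has Bakry-\'Emery curvature at least $\lambda$. We use two known consequences, which hold for an arbitrary smooth $X$ \cite[Section 2.3]{Wang}. First, the diffusion does not explode, so each $\nu_{x,t}$ is a probability measure. Second, for every bounded Borel function $u\geq0$ and every $t>0$,
\begin{equation}\label{Harnack}
\big(P_tu(x)\big)^2\leq e^{\kappa(t)d^2(x,y)}\,P_t(u^2)(y),\qquad \kappa(t)=\frac{\lambda}{e^{2\lambda t}-1},
\end{equation}
where $\kappa(t)=1/(2t)$ if $\lambda=0$.

\begin{lemma}\label{Variance}
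If $M$ is complete and satisfies (\ref{Main}), then for all $x,y\in M$ and $t\geq0$,
\[\iint d^2(p,q)\,d\nu_{x,t}(p)\,d\nu_{y,t}(q)\leq e^{-2\lambda t}d^2(x,y)+a(t)^2 .\]
\end{lemma}

Bamler \cite[Section 3]{Bam} proved this for super Ricci flows on compact manifolds. We give his argument in the form needed here.

\begin{proof}
We first show that, on $M\times M$ and in the barrier sense,
\begin{equation}\label{TwoPoint}
(L_x+L_y)\,d^2\leq H-2\lambda d^2 .
\end{equation}
On the diagonal the left side equals $4n\leq H$. Let $x\neq y$, and let $\gamma:[0,r]\to M$ be a minimal unit speed geodesic from $x$ to $y$. Extend $v\in T_xM$ and $w\in T_yM$ to parallel fields along $\gamma$, split them into tangential and normal parts, and set
\[V(s)=\cos\frac{\pi s}{2r}\;v^\perp+\sin\frac{\pi s}{2r}\;w^\perp+\Big(1-\frac sr\Big)v^\top+\frac sr\,w^\top .\]
The formula
\[E(\exp_xv,\exp_yw)=r\int_0^r\big|\partial_s\exp_{\gamma(s)}V(s)\big|^2\,ds\]
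defines a smooth function near $(x,y)$. It satisfies $E\geq d^2$, with equality at $(x,y)$. By the variation formulas for the energy, the first and second derivatives of $E$ along the geodesic with initial velocity $(v,w)$ are
\[2r\big(\langle w,\gamma'(r)\rangle-\langle v,\gamma'(0)\rangle\big)\quad\text{and}\quad 2r\int_0^r\big(|V'|^2-\langle R(V,\gamma')\gamma',V\rangle\big)\,ds .\]
Sum the second expression over an orthonormal basis of $T_xM\oplus T_yM$ adapted to $\gamma$. Since $\cos^2+\sin^2=1$, the result is
\[(\Delta_x+\Delta_y)E=H-2r\int_0^r\Ric(\gamma',\gamma')\,ds .\]
Since $\mathcal{L}_Xg(\gamma',\gamma')=2\frac{d}{ds}\langle X,\gamma'\rangle$, the first expression gives
\[-2(X_x+X_y)E=-2r\int_0^r\mathcal{L}_Xg(\gamma',\gamma')\,ds .\]
Adding the two and using (\ref{Main}) proves (\ref{TwoPoint}).

It follows that $W=e^{-2\lambda t}d^2+a(t)^2$ satisfies $\partial_tW\geq(L_x+L_y)W$ in the barrier sense. Take $u\in C_c^\infty(M\times M)$ with $0\leq u\leq d^2$, and a bounded smooth domain $\Omega\subset M$ such that $u$ is supported in $\Omega\times\Omega$. By the maximum principle, the Dirichlet solution of $\partial_t=L_x+L_y$ on $\Omega\times\Omega$ with initial value $u$ is at most $W$. As $\Omega$ exhausts $M$, these solutions increase to $\iint u\,d\nu_{x,t}\,d\nu_{y,t}$. Letting $u$ increase to $d^2$ gives the lemma.
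\end{proof}

Taking $x=y$ in the lemma shows that the following definition, also from \cite{Bam}, can always be satisfied.

\begin{dfn}
For each $x\in M$ and $t\geq0$ choose a \emph{center} $c_t(x)\in M$, that is, a point with
\[\int d^2\big(c_t(x),q\big)\,d\nu_{x,t}(q)\leq a(t)^2 .\]
In particular $c_0(x)=x$.
\end{dfn}

The centers need not depend continuously on $x$ or $t$. We call a map $c:Y\to M$ \emph{$\eta$-continuous} if every point of $Y$ has a neighborhood $U$ such that $d(c(y),c(y'))<\eta$ for all $y,y'\in U$.

\begin{lemma}\label{Centers}
Fix $t>0$ and write $a=a(t)$.
\begin{enumerate}
\item $d(c_t(x),c_t(y))\leq e^{-\lambda t}d(x,y)+3a$ for all $x,y\in M$.
\item The map $(x,s)\mapsto c_s(x)$ is $8a$-continuous on $M\times[0,t]$.
\item Every ball $B(o,R)$ contains points $x_1,\dots,x_k$, with $k\leq2e^{\kappa(t)R^2}$, such that the balls $B(c_t(x_i),4a)$ cover $c_t(B(o,R))$.
\end{enumerate}
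\end{lemma}

\begin{proof}
Take the norm in $L^2(\nu_{x,t}\otimes\nu_{y,t})$ of the inequality
\[d(c_t(x),c_t(y))\leq d(c_t(x),p)+d(p,q)+d(q,c_t(y)).\]
Together with Lemma \ref{Variance}, this gives (1).

By Chebyshev's inequality,
\begin{equation}\label{Mass}
\nu_{x,s}\big(B(c_s(x),2a)\big)\geq3/4\qquad(0\leq s\leq t).
\end{equation}
For a compactly supported continuous function $u$, the function $P_su(x)$ is continuous in $(x,s)$. Hence $\nu_{x',s'}(B(c_s(x),2a))>1/2$ for all $(x',s')$ near $(x,s)$. By (\ref{Mass}) this ball then meets $B(c_{s'}(x'),2a)$, so $d(c_{s'}(x'),c_s(x))<4a$. This proves (2).

For $x\in B(o,R)$, apply (\ref{Harnack}) with $y=o$ to the characteristic function of $B(c_t(x),2a)$. With (\ref{Mass}) this yields
\[\nu_{o,t}\big(B(c_t(x),2a)\big)\geq\tfrac12e^{-\kappa(t)R^2}.\]
So at most $2e^{\kappa(t)R^2}$ of these balls can be pairwise disjoint. A maximal disjoint family gives (3).
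\end{proof}

We next recall how local contractibility produces continuous maps; compare \cite{Petersen}. Given $\rho$ and $\eta>0$, put
\[\eta_0=\eta,\qquad\eta_{k+1}=\rho(\eta_k+\eta)+\eta,\qquad\omega(\eta)=\eta_{n+1}.\]
Call $\eta$ \emph{admissible} if $\eta_k+\eta<r_0$ for all $k\leq n$, so that $\omega(\eta)$ is defined. All small $\eta$ are admissible, and $\omega(\eta)\to0$ as $\eta\to0$. If $\rho(r)=r$, then $\omega(\eta)=(2n+3)\eta$, and $\eta$ is admissible whenever $\omega(\eta)\leq r_0$.

\begin{lemma}\label{Realize}
Let $Y$ be a smooth manifold of dimension at most $n+1$, possibly with boundary, and let $A$ be a union of components of $\partial Y$, possibly empty. Let $\eta$ be admissible, and let $c:Y\to M$ be an $\eta$-continuous map whose restriction to $A$ is continuous. Suppose that the $\mathrm{LGC}(\rho)$ condition holds for the balls centered at points of $c(Y)$. Then there is a continuous map $\hat c:Y\to M$, equal to $c$ on $A$, with $d(\hat c(y),c(y))<\omega(\eta)$ for all $y$.
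\end{lemma}

\begin{proof}
Triangulate $Y$, with $A$ a subcomplex, so finely that $d(c(y),c(y'))<\eta$ whenever $y$ and $y'$ lie in a common simplex. Set $\hat c=c$ on $A$ and on the vertices. We extend $\hat c$ over the skeleta so that, for every $k$-simplex $\sigma$,
\[\hat c(\sigma)\subset B(c(y),\eta_k)\quad\text{for all }y\in\sigma .\]
This holds for the vertices and for the simplices of $A$. Let $\sigma$ be a $(k+1)$-simplex not in $A$, and fix $y_0\in\sigma$. By induction, $\hat c(\partial\sigma)\subset B(c(y_0),\eta_k+\eta)$. So $\hat c$ extends over $\sigma$ with image in $B(c(y_0),\rho(\eta_k+\eta))$. This ball lies in $B(c(y),\eta_{k+1})$ for every $y\in\sigma$.
\end{proof}

Combining Lemmas \ref{Centers} and \ref{Realize} gives the map on which the finiteness theorems depend. For small $t>0$ let
\[b=b(t)=4a(t)+2\omega(8a(t)).\]
This number depends only on $n$, $\lambda$, $\rho$ and $t$, and it tends to $0$ with $t$.

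\begin{thm}\label{SelfMap}
Let $M$ be a complete $\mathrm{LGC}(\rho)$ manifold satisfying (\ref{Main}), and let $t>0$ be such that $8a(t)$ is admissible. Then there is a continuous map $h:M\to M$, homotopic to the identity, with the following properties.
\begin{enumerate}
\item $d(h(x),h(y))\leq e^{-\lambda t}d(x,y)+b$ for all $x,y\in M$.
\item For every ball $B=B(o,R)$ there are points $z_1,\dots,z_k\in h(B)$, with $k\leq2e^{\kappa(t)R^2}$, such that the balls $B(z_i,b)$ cover $h(B)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{Centers}(2) we may apply Lemma \ref{Realize} to $(x,s)\mapsto c_s(x)$, with $Y=M\times[0,t]$ and $A=M\times\{0\}$. The result is a homotopy from the identity to a map $h$ with $d(h(x),c_t(x))<\omega(8a(t))$. Now (1) and (2) follow from parts (1) and (3) of Lemma \ref{Centers}, with $z_i=h(x_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Homotopy}]
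Fix $t$, depending only on $n$, $\lambda$ and $\rho$, so small that the three numbers
\[8a(t),\qquad 5b,\qquad \eta=2\omega(5b)+7b\]
are admissible and $\omega(\eta)+\eta<1$. In particular $w=\omega(5b)<1$. Put
\[\theta=e^{-\lambda t}<1,\qquad\ell=\frac{b}{1-\theta},\qquad R=\frac{3\ell+2}{1-\theta}.\]

\emph{Step 1: an attracting ball.} Let $M$ be as in the theorem, and let $h$ be given by Theorem \ref{SelfMap}. Iterating property (1) gives
\[d(h^j(x),h^j(y))\leq\theta^jd(x,y)+\ell .\]
Taking $y=h(x)$ and $j$ large, we find a point $o$ with $d(o,h(o))\leq2\ell$. Then
\[d(o,h(x))\leq\theta\,d(o,x)+3\ell\qquad\text{for all }x\in M.\]
Let $B=B(o,R)$. By the choice of $R$ we have $h(B)\subset B(o,R-1)$, and every compact subset of $M$ is carried into $B$ by all high iterates of $h$. Since $h$ is homotopic to the identity, every homology class of $M$ comes from $B$. As $B$ lies in a compact smooth domain, $H_*(M)$ is finitely generated.

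Write $\Tel(u)$ for the mapping telescope of $Y\xrightarrow{u}Y\xrightarrow{u}\cdots$. Its homotopy type depends only on the homotopy class of $u$, and $\Tel(uv)\simeq\Tel(vu)$ for maps $v:Y\to Y'$ and $u:Y'\to Y$; see the proof of \cite[Proposition A.11]{Hatcher}. Thus $M\simeq\Tel(\mathrm{id}_M)\simeq\Tel(h^2)$. The homotopy groups of a telescope are direct limits, and an iterate of $h^2$ carries any sphere in $M$, or any homotopy of spheres, into $B$. So the inclusion of $\Tel(h^2|_B)$ in $\Tel(h^2)$ is a weak equivalence. Both spaces have the homotopy type of CW complexes, and therefore
\begin{equation}\label{Telescope}
M\simeq\Tel\big(h^2:B\to B\big).
\end{equation}

\emph{Step 2: finite data.} Take $z_1,\dots,z_k\in h(B)\subset B(o,R-1)$ as in Theorem \ref{SelfMap}(2). Choose a function $p:B\to\{1,\dots,k\}$ with
\[d\big(h(x),z_{p(x)}\big)<b\qquad(x\in B).\]
To $M$ we attach the number $k$, the integers $\lfloor d(z_i,z_j)/b\rfloor$, and the map $i\mapsto p(z_i)$. Since $k\leq2e^{\kappa(t)R^2}$ and $d(z_i,z_j)<2R$, there are only finitely many possibilities for these data. It remains to show that two manifolds $M$ and $M'$ with the same data are homotopy equivalent. We mark the objects belonging to $M'$ with a prime.

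\emph{Step 3: comparison.} Define $F_0:B\to M'$ and $G_0:B'\to M$ by
\[F_0(x)=z'_{p(x)},\qquad G_0(x')=z_{p'(x')}.\]
Since $|d(z_i,z_j)-d'(z'_i,z'_j)|<b$, for $x,y\in B$ we have
\begin{equation}\label{Coarse}
d'(F_0(x),F_0(y))<d(h(x),h(y))+3b\leq d(x,y)+4b .
\end{equation}
The same estimate holds for $G_0$. Both maps are therefore $5b$-continuous. Lemma \ref{Realize} gives continuous maps $F$ and $G$ at distance less than $w$ from $F_0$ and $G_0$. As $w<1$, we have $F(B)\subset B'$ and $G(B')\subset B$.

Let $x\in B$ and $i=p(x)$. Then $d'(F(x),z'_i)<w$, and $G_0(z'_i)=z_{p(z_i)}$ because the data agree. Using (\ref{Coarse}) for $G_0$ and property (1) of $h$, we get
\begin{align*}
d\big(GF(x),h^2(x)\big)&\leq d\big(GF(x),G_0F(x)\big)+d\big(G_0F(x),G_0(z'_i)\big)\\
&\qquad+d\big(z_{p(z_i)},h(z_i)\big)+d\big(h(z_i),h^2(x)\big)\\
&<w+(w+4b)+b+2b=\eta .
\end{align*}
Consider the map $B\times[0,1]\to M$ that equals $h^2(x)$ for $s<1$ and $GF(x)$ for $s=1$. It is $\eta$-continuous, and its restriction to $B\times\{0,1\}$ is continuous. Lemma \ref{Realize} turns it into a homotopy from $h^2$ to $GF$ that stays within $\omega(\eta)+\eta<1$ of $h^2$. Since $h^2(B)\subset B(o,R-1)$, this homotopy takes values in $B$. In the same way, $FG$ is homotopic to $(h')^2$ as a self-map of $B'$. By (\ref{Telescope}),
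\[M\simeq\Tel(GF)\simeq\Tel(FG)\simeq M'. \qedhere\]
\end{proof}

\section{Proofs of Theorems \ref{Closed} and \ref{Decay}}

In both theorems one can take $C(n)=4H(32n+52)^2$.

\begin{proof}[Proof of Theorem \ref{Closed}]
Let $M$ be closed, and let $h$ be given by Theorem \ref{SelfMap}. Being homotopic to the identity, $h$ has degree one modulo two, so it is surjective. Apply Theorem \ref{SelfMap}(2) with $R=D+1$, so that $B=M=h(B)$. We find that $M$ is covered by at most $2e^{\kappa(t)(D+1)^2}$ balls of radius $b(t)$. Since $b(t)\to0$ as $t\to0$, Gromov's criterion shows that the class is precompact.

Ferry \cite{Ferry}, extending \cite{GPW}, proved that a precompact class of closed Riemannian $n$-manifolds with a common contractibility function contains only finitely many homeomorphism types when $n\geq4$. For $n\geq5$, a closed topological manifold has only finitely many smooth structures up to diffeomorphism \cite{KS}. This proves the first part.

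Now let $\lambda>0$, with no assumption on the diameter. Surjectivity and Theorem \ref{SelfMap}(1) give $\diam M\leq e^{-\lambda t}\diam M+b$. Hence
\begin{equation}\label{Diam}
\diam M\leq\frac{b(t)}{1-e^{-\lambda t}},
\end{equation}
which is a bound in terms of $n$, $\lambda$ and $\rho$.

If $\inj\geq\delta$, we may take $\rho(r)=r$ and $r_0=\delta$. Then $b=(32n+52)a(t)$, and $a(t)\leq\sqrt{Ht}$. Put $\delta_1=\min\{\delta,\lambda^{-1/2}\}$ and choose $t$ with $(32n+52)\sqrt{Ht}=\delta_1$. Then $8a(t)$ is admissible, $b\leq\delta_1$ and $\lambda t\leq1$. In particular $1-e^{-\lambda t}\geq\lambda t/2$, and (\ref{Diam}) becomes
\[\diam M\leq\frac{2\delta_1}{\lambda t}=\frac{2H(32n+52)^2}{\lambda\delta_1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Decay}]
We first locate the centers of $o$ for small times. Choose a smooth function $u$ that equals $d^2(o,\cdot)$ near $o$, is positive elsewhere, and is constant outside a compact set. Then
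\[P_su(o)=\int_0^sP_\tau(Lu)(o)\,d\tau,\]
which is asymptotic to $2ns$ as $s\to0$. For small $s$ we have $u\geq4Hs$ outside $B(o,2\sqrt{Hs})$, so this ball has $\nu_{o,s}$-measure greater than $1/2$. By (\ref{Mass}) it meets $B(c_s(o),2a(s))$. Hence there is $t_0>0$ such that $d(o,c_s(o))\leq4\sqrt{Hs}$ for all $s\leq t_0$.

Let $t\leq t_0$ and $\alpha=\sqrt{Ht}\geq a(t)$. By Lemma \ref{Centers}(1),
\begin{equation}\label{Inward}
d(o,c_s(x))<e^{-\lambda s}R+7\alpha\qquad\text{for }x\in B(o,R),\ 0\leq s\leq t.
\end{equation}
Put $C_1=7+8(2n+3)$. Given $R$, choose $t$ so that
\[\alpha=\frac{4HC_1}{\lambda R}.\]
There is an $R_0$ such that, for every $R\geq R_0$, we have $t\leq\min\{t_0,1/\lambda\}$, $7\alpha\leq1$, and
\[\inj\geq C_1\alpha=\frac{4HC_1^2}{\lambda R}\qquad\text{on }B(o,R+1).\]
The last inequality follows from the hypothesis outside a fixed compact set, because $4HC_1^2\leq C(n)$. On that compact set the injectivity radius has a positive minimum.

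For $R\geq R_0$, apply Lemma \ref{Realize} to $(x,s)\mapsto c_s(x)$ on $B(o,R)\times[0,t]$, with $\eta=8\alpha$, $\rho(r)=r$ and $r_0=C_1\alpha$. By (\ref{Inward}), it deforms $B(o,R)$ inside $M$ into the ball about $o$ of radius
\[e^{-\lambda t}R+C_1\alpha\leq R-\frac{\lambda\alpha^2R}{2H}+C_1\alpha=R-\frac{4HC_1^2}{\lambda R}.\]
Finitely many such deformations carry any given compact set into $B(o,R_0)$. As before, it follows that $H_*(M)$ is finitely generated.

By Wylie's theorem \cite{Wylie}, the universal cover $\widetilde M$ is a finite cover. It satisfies the same hypotheses, since passing to a cover decreases neither distances nor the injectivity radius. So $H_*(\widetilde M)$ is finitely generated, and by Serre's theorem so are the homotopy groups of $M$.
\end{proof}

We end by showing that the dependence on $\delta$ in (\ref{Myers}) cannot be improved.

\begin{example}\label{Sharp}
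For large $m$, consider on $[0,1]$ the function
\[\Theta(p)=\frac1m\Big(\alpha_0+\alpha_1p-\alpha_2e^{-2mp}-\alpha_3e^{-m(1-p)}\Big),\]
whose coefficients are determined by $\Theta(0)=\Theta(1)=0$ and $\Theta'(0)=-\Theta'(1)=2$. As $m\to\infty$, this linear system tends to a nonsingular one, with solution $(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=(1,1,1,2)$. So for large $m$ the function $\Theta$ is concave, and $0<\Theta\leq3/m$ on $(0,1)$.

The metric $g=\Theta^{-1}dp^2+\Theta\,d\varphi^2$, with $\varphi\in\mathbb{R}/2\pi\mathbb{Z}$, extends smoothly to $S^2$. Its curvature is $K=-\Theta''/2\in(0,4m]$, and $\nabla^2p=\frac12\Theta'g$. With $X=\frac m2\nabla p$ we obtain
\[\Ric_g+\mathcal{L}_Xg=\tfrac12\big(m\Theta'-\Theta''\big)g=\tfrac12\big(\alpha_1+6m\alpha_2e^{-2mp}\big)g\geq\tfrac14g .\]
By Klingenberg's estimate, $\inj\geq\delta=\pi/(2\sqrt m)$. The distance between the poles is
\[\int_0^1\Theta^{-1/2}\,dp\geq\sqrt{m/3}>\frac{1}{2\delta}.\]
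Products with a fixed round sphere give the same behavior in every dimension $n\geq4$.
\end{example}

\end{document}
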